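# The asymptotics of the Apéry polynomials from a single integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuschel determined the asymptotics of the Apéry polynomials, on and off the negative axis, and their limiting zero distribution by a three-dimensional saddle point analysis. We give a short proof of all these results. The Apéry polynomial is the Hadamard square of a Legendre polynomial, so it is a single integral over a circle. The global estimate needed for Laplace's method then follows in one line from convexity. The proof also shows that the asymptotic formulas are locally uniform, and so the zero distribution follows by counting sign changes.

## 1. Introduction

The Apéry polynomials and their transforms to $[-1,1]$ are
$$
B_n(z)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2z^k,\qquad
\tilde B_n(z)=(z+1)^nB_n\Big(\frac{z-1}{z+1}\Big).
$$
Let $\mu_n$ and $\nu_n$ be their normalized zero counting measures. All powers and logarithms are principal, with $\arg\in(-\pi,\pi]$. We write $\Omega=\mathbb C\setminus(-\infty,0]$ and $U^\sigma(z)=-\int\log|z-v|\,d\sigma(v)$. Weak convergence means convergence against every bounded continuous function on $\mathbb C$.

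**Theorem.** *As $n\to\infty$, the following hold.*

**(a)** *Uniformly for $z$ in compact subsets of $\Omega$,*
$$
B_n(z)\sim\frac{\big(1+\sqrt z+\sqrt{z+\sqrt z}\big)^2}{2\big(2\pi n\sqrt{z+\sqrt z}\big)^{3/2}}\Big(1+2\sqrt z+2\sqrt{z+\sqrt z}\Big)^{2n}.
$$

**(b)** *For $0<\theta<1$ put $u=\pi\theta/2$ and $x(\theta)=\sin^4u/(4\cos^2u)$. Uniformly for $\theta$ in compact subsets of $(0,1)$,*
$$
B_n(-x(\theta))=\frac{(1+\sin u)(1+\frac12\tan^2u)}{(2\pi n)^{3/2}\big(\frac12\tan u\sqrt{1+\cos^2u}\big)^{3/2}}
\Big(\frac{1+\sin u}{\cos u}\Big)^{2n}\Big(\cos\big(n\pi\theta+f(\theta)\big)+o(1)\Big),
$$
*where*
$$
f(\theta)=2\arctan\frac{(1+\sin u)\tan u}{2+\sin u}-\frac32\arctan\frac1{\cos u}.
$$

**(c)** *The measures $\mu_n$ converge weakly to the probability measure*
$$
d\mu=\frac{dv}{\sqrt2\,\pi|v|^{3/4}(1+|v|)^{1/2}\big(\sqrt{|v|}+\sqrt{1+|v|}\big)^{1/2}},\qquad v<0.
$$
*For all $z\in\mathbb C$,*
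$$
U^\mu(z)=4\log2-2\log\Big|1+2\sqrt z+2\sqrt{z+\sqrt z}\Big|.
$$

**(d)** *The measures $\nu_n$ converge weakly to the probability measure*
$$
d\nu=\frac{dy}{\pi\sqrt{1+y}\,(1-y)^{3/4}\big(\sqrt2+\sqrt{1-y}\big)^{1/2}},\qquad -1<y<1.
$$
*For all $z\in\mathbb C$ we have $U^\nu(z)=4\log(1+\sqrt2)-2\log|V(z)|$, where*
$$
V(z)=\sqrt{z+1}+2\sqrt{z-1}+2\sqrt{z-1+\sqrt{z-1}\sqrt{z+1}}.
$$
*The measure $\nu$ is the unique equilibrium measure of $[-1,1]$ for the weight $|V|^{-2}$.*

### Previous work

The case $z=1$ of (a) is attributed to Cohen [8]. It was refined and generalized by McIntosh [5]; see also Hirschhorn [2]. The Theorem, with pointwise convergence in (a) and (b), is due to Neuschel [6, Theorems 4.1–4.3]. I know of no other proof of (a) and (b).

Neuschel writes $B_n$ as a Hadamard product of four series and applies a multivariate saddle point theorem to the resulting triple integral. The main difficulty is to maximize the integrand over a three-dimensional torus [6, Lemma 3.2]. This takes a case analysis of critical points, a deformation along level curves, and a reduction to a quintic inequality. His zero distribution then uses the reality of the zeros, Helly's selection principle, Carleson's unicity theorem and the fine topology.

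Limiting zero distributions of real-rooted polynomials can also be obtained from general theorems on coefficient asymptotics [3, 10, 11] or on finite free convolution [4]. These theorems describe weak limits and exponential growth rates. They do not give (a) or (b).

### What is new

The formulas are Neuschel's. The contribution here is a simpler proof, together with the uniformity in (a) and (b), which is not treated in [6].

- We keep the idea of a Hadamard product but use two equal factors, so only one integration remains.
- The maximization over the torus is replaced by the single chain of inequalities (4), which also covers the negative axis.
- The zero distribution is read off from (b), with no prior information on the zeros. Its potential is computed on all of $\mathbb C$ by factoring a quadratic.

No result of [6] is used, and the classical facts we need about Legendre polynomials are proved below. Apart from basic analysis, we use only the portmanteau theorem and, for the last sentence of (d), the positivity of logarithmic energy.

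## 2. The integral and two lemmas

Let
$$
L_n(w)=\sum_{k=0}^n\binom nk\binom{n+k}kw^k,
$$
which is the Legendre polynomial $P_n(1+2w)$. Orthogonality of the functions $e^{ikt}$ gives
$$
B_n(s^2)=\frac1{2\pi}\int_{-\pi}^{\pi}F_n(s,t)\,dt,\qquad F_n(s,t)=L_n(se^{it})L_n(se^{-it}).\tag{1}
$$

For $w\in\mathbb C$ put
$$
\varphi(w)=\big(\sqrt{1+w}+\sqrt w\big)^2,\qquad g(w)=\log|\varphi(w)|.
$$
Then $\varphi^{-1}=1/\varphi=(\sqrt{1+w}-\sqrt w)^2$, so
$$
\varphi+\varphi^{-1}=2+4w,\qquad \varphi-\varphi^{-1}=4\sqrt w\sqrt{1+w}.\tag{2}
$$
The parallelogram law gives
$$
\cosh g(w)=|w|+|1+w|.\tag{3}
$$
Since $\sqrt w$ and $\sqrt{1+w}$ lie in a common closed quadrant, $|\varphi|\ge|\varphi^{-1}|$, that is, $g\ge0$. By (3), $g$ is therefore continuous on $\mathbb C$ and positive outside $[-1,0]$.

The first lemma is the Laplace–Heine formula, with its classical proof (see [9, Chapter VIII]).

**Lemma 1.** *We have $|L_n(w)|\le e^{ng(w)}$ on $\mathbb C$. Uniformly on compact subsets of $\Omega$,*
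$$
A_n(w):=\sqrt{\pi n}\,\varphi(w)^{-n}L_n(w)\longrightarrow A(w):=\big(1-\varphi(w)^{-2}\big)^{-1/2}.
$$

*Proof.* From $\binom nk\binom{n+k}k=\binom{2k}k\binom{n+k}{2k}$ and (2) we get, as power series in $r$,
$$
\sum_{n\ge0}L_n(w)r^n=\sum_{k\ge0}\binom{2k}k\frac{(wr)^k}{(1-r)^{2k+1}}
=\big((1-r)^2-4wr\big)^{-1/2}=(1-\varphi r)^{-1/2}(1-r/\varphi)^{-1/2}.
$$
Hence, with $c_k=4^{-k}\binom{2k}k$,
$$
L_n(w)=\varphi^n\sum_{k=0}^nc_kc_{n-k}\,\varphi^{-2k}.
$$
Taking $w=0$ shows that $\sum_k c_kc_{n-k}=1$, which gives the bound.

By Wallis's formula, $c_n\sim(\pi n)^{-1/2}$. So $c_kc_{n-k}/c_n\to c_k$ for fixed $k$, and this ratio is at most $1$ by Vandermonde's identity. On a compact subset of $\Omega$ we have $|\varphi|^{-2}\le\rho<1$. Domination by $\sum\rho^k$ now gives $A_n\to\sum c_k\varphi^{-2k}=A$ uniformly. ∎

The second lemma is the key estimate.

**Lemma 2.** *Let $\operatorname{Re}s\ge0$, $s\ne0$ and $0<|t|\le\pi$. Unless $\operatorname{Re}s=0$ and $|t|=\pi$,*
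$$
g(se^{it})+g(se^{-it})<2g(s).
$$

*Proof.* Put $d_\pm=|1+se^{\pm it}|$, so that
$$
d_\pm^2=1+|s|^2+2\operatorname{Re}s\,\cos t\mp2\operatorname{Im}s\,\sin t.
$$
By (3) and the convexity of $\cosh$,
$$
\cosh\frac{g(se^{it})+g(se^{-it})}2\le|s|+\frac{d_++d_-}2\le|s|+\sqrt{\frac{d_+^2+d_-^2}2}\le|s|+|1+s|=\cosh g(s).\tag{4}
$$
If $\operatorname{Re}s>0$, the third inequality is strict. If $\operatorname{Re}s=0$ and $|t|<\pi$, then $d_+\ne d_-$ and the second is strict. Since $g\ge0$, the claim follows. ∎

## 3. Proof of (a) and (b)

For $\operatorname{Re}s\ge0$, $s\ne0$, put $R=\sqrt s\sqrt{1+s}=\sqrt{s^2+s}$. Then $\varphi(s)=1+2s+2R$ and $(1+s+R)^2=(1+s)\varphi(s)$. Define
$$
G_n(s)=\frac{(1+s)^{1/4}\,\varphi(s)^{2n+1}}{2(2\pi n)^{3/2}s^{3/4}}
=\frac{(1+s+R)^2}{2(2\pi nR)^{3/2}}\,(1+2s+2R)^{2n}.\tag{5}
$$

**Proposition 3.** *Let $K$ be a compact subset of $\{\operatorname{Re}s>0\}$ and $\ell=\pi$, or let $K$ be a compact subset of $i(0,\infty)$ and $\ell=\pi/2$. Then, uniformly for $s\in K$,*
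$$
\frac1{2\pi}\int_{-\ell}^{\ell}F_n(s,t)\,dt=G_n(s)(1+o(1)).
$$

*Proof.* We apply Laplace's method. The function $\psi(w)=2\log(\sqrt{1+w}+\sqrt w)$ is holomorphic on $\Omega$, with $e^\psi=\varphi$ and $w\psi'(w)=\sqrt w/\sqrt{1+w}$. For $s\in K$ and $|t|\le\pi/4$, the points $se^{\pm it}$ stay in a compact subset of $\Omega$. Taylor's formula gives, uniformly on $K$,
$$
h(s,t):=\psi(se^{it})+\psi(se^{-it})-2\psi(s)=-\kappa t^2+O(t^4),
$$
where
$$
\kappa=\Big(s\frac d{ds}\Big)^2\psi(s)=\frac{s^{1/2}}{2(1+s)^{3/2}}.
$$

We check that $\operatorname{Re}\kappa>0$. By symmetry assume $\operatorname{Im}s\ge0$. The angles $\alpha=\arg s$ and $\beta=\arg(1+s)$ satisfy $0\le\beta\le\alpha\le\pi/2$ and $\beta<\pi/2$. Thus $\arg\kappa=(\alpha-3\beta)/2$ lies in $[-\beta,\pi/4]$, as required. Consequently there are $\gamma>0$ and $\delta\in(0,\pi/4)$ such that $\operatorname{Re}h(s,t)\le-\gamma t^2$ for $s\in K$ and $|t|\le\delta$.

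For $\delta\le|t|\le\ell$, Lemmas 1 and 2, the continuity of $g$ and compactness give
$$
|F_n(s,t)|\le|\varphi(s)|^{2n}e^{-\varepsilon n},
$$
with $\varepsilon>0$ independent of $s$ and $t$.

For $|t|\le\delta$ we have
$$
\pi n\,\varphi(s)^{-2n}F_n(s,t)=A_n(se^{it})A_n(se^{-it})\,e^{nh(s,t)}.
$$
Put $t=\tau/\sqrt n$. By Lemma 1 the right side is bounded by $Ce^{-\gamma\tau^2}$, and for fixed $\tau$ it tends to $A(s)^2e^{-\kappa\tau^2}$ uniformly on $K$. Apply dominated convergence to the supremum over $K$ of the difference, and add the exponentially small contribution of $\delta\le|t|\le\ell$. This gives, uniformly on $K$,
$$
\pi n^{3/2}\varphi(s)^{-2n}\int_{-\ell}^{\ell}F_n(s,t)\,dt\longrightarrow A(s)^2\sqrt{\frac\pi\kappa}
=\frac{\varphi(s)}{4\sqrt s\sqrt{1+s}}\cdot\frac{\sqrt{2\pi}\,(1+s)^{3/4}}{s^{1/4}},
$$
where the last step uses (2). The limit is bounded away from zero on $K$, and comparison with (5) finishes the proof. ∎

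**Proof of (a).** Take $s=\sqrt z$ in (1), (5) and Proposition 3. ∎

**Proof of (b).** Take $s=i\sqrt{x(\theta)}=\frac i2\sin u\tan u$. Since $-s=\bar s$ and $L_n$ has real coefficients, $F_n(s,t+\pi)=\overline{F_n(s,t)}$. So (1) and Proposition 3 give
$$
B_n(-x(\theta))=2\operatorname{Re}\frac1{2\pi}\int_{-\pi/2}^{\pi/2}F_n(s,t)\,dt=2|G_n(s)|\big(\cos\arg G_n(s)+o(1)\big),
$$
locally uniformly in $\theta$.

It remains to evaluate (5). We have $R=\frac12(\cos u+i)\tan u$, because this number has positive real part and its square is $s^2+s$. Hence
$$
\varphi(s)=\frac{1+\sin u}{\cos u}\,e^{iu},\qquad 1+s+R=\frac{2+\sin u+i(1+\sin u)\tan u}2.
$$
It follows that $\arg G_n(s)\equiv n\pi\theta+f(\theta)\pmod{2\pi}$. Moreover $|R|=\frac12\tan u\sqrt{1+\cos^2u}$ and $|1+s|=(1+\cos^2u)/(2\cos u)$, so
$$
|1+s+R|^2=|1+s|\,|\varphi(s)|=(1+\sin u)\big(1+\tfrac12\tan^2u\big).
$$
Thus $2|G_n(s)|$ is the amplitude in (b). ∎

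## 4. Proof of (c) and (d)

The function $x(\theta)$ increases from $0$ to $\infty$. Define $\mu$ as the image of Lebesgue measure on $(0,1)$ under $\theta\mapsto-x(\theta)$. Define $\nu$ as the image of $\mu$ under $M(v)=(1+v)/(1-v)$, the inverse of $T(z)=(z-1)/(z+1)$. We show that these probability measures have all the stated properties. The link between the parametrization $x(\theta)$ and the zero distribution was pointed out in [6, Remark 4.1].

### Convergence

Fix $0<\theta_1<\theta_2<1$ and let $J=[-x(\theta_2),-x(\theta_1)]$. Across $[\theta_1,\theta_2]$, the continuous function $n\pi\theta+f(\theta)$ gains $n\pi(\theta_2-\theta_1)+O(1)$. Consider the points where it first reaches the successive multiples of $\pi$. By the uniformity in (b), for large $n$ the values $B_n(-x(\theta))$ at these points alternate in sign. So $B_n$ has at least $n(\theta_2-\theta_1)-O(1)$ zeros in $J$, and
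$$
\liminf\mu_n(J)\ge\theta_2-\theta_1=\mu(J).
$$

For any open $E\subset\mathbb C$, the set $E\cap(-\infty,0)$ is exhausted by finite disjoint unions of such intervals. Hence $\liminf\mu_n(E)\ge\mu(E)$. For probability measures, this inequality for all open sets is equivalent to weak convergence (the portmanteau theorem [1, Theorem 2.1]). Thus $\mu_n\to\mu$.

Since $B_n(1)\neq0$, the zeros of $\tilde B_n$ are the images under $M$ of the zeros of $B_n$. Applying the same inequality to the open set $M^{-1}(E)$ gives $\nu_n\to\nu$.

### Densities

The relation $2\sqrt x=\sec u-\cos u$ gives
$$
\sec u=\sqrt x+\sqrt{1+x},\qquad \tan^2u=2\sqrt x\,\sec u.
$$
Logarithmic differentiation of the first identity gives $\tan u\,du=dx/(2\sqrt{x(1+x)})$. Therefore
$$
d\theta=\frac2\pi\,du=\frac{dx}{\sqrt2\,\pi x^{3/4}(1+x)^{1/2}(\sqrt x+\sqrt{1+x})^{1/2}}.
$$
This is the density in (c). The substitution $x=(1-y)/(1+y)$, for which $1+x=2/(1+y)$ and $|dx/dy|=2/(1+y)^2$, gives the density in (d).

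### Potentials

For $|\lambda|\ge1$, Jensen's formula for the polynomial $(\zeta-\lambda)(\zeta-\lambda^{-1})$ on $|\zeta|=1$ reads
$$
\int_0^1\log\big|2\cos\pi\theta-\lambda-\lambda^{-1}\big|\,d\theta=\log|\lambda|.\tag{6}
$$

Let $z\in\mathbb C$, $s=\sqrt z$, $p=\varphi(s)$ and $q=\varphi(-s)$. Since $|1+s|\ge|1-s|$, (3) gives $|p|\ge|q|\ge1$. Put $Y=2\cos\pi\theta$, so that $x(\theta)=(Y-2)^2/(16(Y+2))$. By (2), $p+p^{-1}=2+4s$ and $q+q^{-1}=2-4s$. Hence
$$
\Big(Y-pq-\frac1{pq}\Big)\Big(Y-\frac pq-\frac qp\Big)=Y^2-(4-16z)Y+4+32z=16(Y+2)\big(z+x(\theta)\big).
$$
Integrate the logarithm of the modulus over $\theta$, using (6) with $\lambda=pq$, $p/q$ and $-1$. The result is $2\log|p|=\log16-U^\mu(z)$. This completes the proof of (c).

For $z\ne-1$ we have $z-M(v)=(z+1)(T(z)-v)/(1-v)$. Therefore
$$
U^\nu(z)=U^\mu(T(z))-U^\mu(1)-\log|z+1|=4\log(1+\sqrt2)-2\log\Big|\sqrt{z+1}\,\varphi\big(\sqrt{T(z)}\big)\Big|.
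$$
To identify the last term, put $\xi=\sqrt{z-1}$ and $\eta=\sqrt{z+1}$. If $\operatorname{Im}z\ge0$ and $z\ne1$, then
$$
0\le\arg\eta\le\arg(\xi+\eta)\le\arg\xi\le\pi/2.
$$
So, with principal roots, $\sqrt{T(z)}=\xi/\eta$ and
$$
\eta\,\varphi(\xi/\eta)=\eta+2\xi+2\sqrt{\xi(\xi+\eta)}=V(z).
$$
These identities are trivial at $z=1$, and they follow by conjugation for $\operatorname{Im}z<0$. Finally, $-1-M(v)=-2/(1-v)$ gives
$$
U^\nu(-1)=-\log2-U^\mu(1)=4\log(1+\sqrt2)-\log32,
$$
which agrees with $|V(-1)|^2=32$.

### The equilibrium property

On $[-1,1]$, the three terms of $V$ are continuous, lie in the closed first quadrant, and do not vanish together. So the external field $Q=2\log|V|$ of the weight $|V|^{-2}$ is bounded there. By definition, an equilibrium measure minimizes
$$
I_Q(\sigma)=I(\sigma)+2\int Q\,d\sigma,\qquad I(\sigma)=\int U^\sigma\,d\sigma,
$$
over the probability measures $\sigma$ on $[-1,1]$.

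We have shown that $U^\nu+Q$ is constant on $[-1,1]$. Hence $I(\nu)$ is finite, and for every $\sigma$ of finite energy,
$$
I_Q(\sigma)-I_Q(\nu)=I(\sigma)-2\int U^\nu\,d\sigma+I(\nu)=I(\sigma-\nu).
$$
For compactly supported probability measures of finite energy, $I(\sigma-\nu)\ge0$, with equality only if $\sigma=\nu$ [7, Lemma I.1.8]. Measures of infinite energy have $I_Q=\infty$. So $\nu$ is the unique minimizer, and (d) is proved. ∎
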